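\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bp}{\mathbf{p}}

\title{A short proof of the asymptotic formula for the electric field
between two nearly touching spherical conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The electric field between two perfectly conducting balls can blow up as the
balls approach each other. For balls of equal radii in three dimensions, Kang,
Lim and Yun found the leading term of this field. We give a short,
self-contained proof of their formula, in a larger region. The series of image
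charges for the field is never summed or approximated. Its terms have one sign,
which forces the potential to be almost linear across the gap, and the boundary
values then give the slope.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics subject classification (MSC2020):
35J25, 35B40, 78A30}}

\section{Introduction and statement of the theorems}

Consider two open balls $D_1,D_2\subset\R^3$ of radius $r$ at distance $\ep>0$
from each other, and put $\Omega=\R^3\setminus\overline{D_1\cup D_2}$. If the
balls are uncharged perfect conductors placed in a background potential $H$,
harmonic in $\R^3$, then the electric potential $u$ solves
\begin{equation}\label{problem}
\begin{cases}
\Delta u=0 &\text{in }\Omega,\\
u=\lambda_j\ \text{(constant)} &\text{on }\p D_j,\ j=1,2,\\
\int_{\p D_j}\p_\nu u\,d\sigma=0, & j=1,2,\\
u(\Bx)-H(\Bx)=O(|\Bx|^{-2}) &\text{as }|\Bx|\to\infty .
\end{cases}
\end{equation}
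The constants $\lambda_j$ are among the unknowns, and $\nu$ is the unit normal
pointing out of the balls.

As $\ep\to0$, the gradient of $u$ generically blows up like
$|\ep\log\ep|^{-1}$ \cite{BLY,LY}; the rate for the planar problem is
$\ep^{-1/2}$ \cite{AKL,BLY,Y}. Kang, Lim and Yun identified the leading term of
$\nabla u$, first for two disks \cite{KLY1} and then for \eqref{problem}
\cite{KLY2}. The proof in \cite{KLY2} cuts a series of image charges into three
ranges, finds fine asymptotics of the charges in the middle range, and compares
the series with an integral. Balls of different radii were treated by Lim and Yu
\cite{LimYu}, who used bispherical coordinates and the Euler--Maclaurin formula,
and by Li, Wang and Xu \cite{LWX}. For convex inclusions in a bounded domain,
Li, Li and Yang \cite{LLY} and Li \cite{Li} obtained asymptotic formulas by
iterating local energy estimates and applying elliptic regularity on rescaled
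pieces of the gap. See \cite{DY} for a recent survey. These later papers cover
more geometries, and \cite{LimYu,LLY} give finer expansions than we do. Our aim
is to prove the theorems of \cite{KLY2} with none of this machinery.

We need some notation. Write $\Bx=(x,y,z)$ and $\Bn=(1,0,0)$, and choose the
coordinates so that the centers of the balls are $\Bc_2=-\Bc_1=(r+\ep/2)\Bn$.
The distance to the axis is $\rho=\rho(\Bx)=\sqrt{y^2+z^2}$, and by the gap we
mean the set
\[
G=\{\Bx\in\overline\Omega:\ |x|\le r,\ \rho(\Bx)\le r/3\}.
\]
Let $R_j(\Bx)=\Bc_j+r^2(\Bx-\Bc_j)/|\Bx-\Bc_j|^2$ be the inversion in $\p D_j$.
The positions and strengths of the image charges are defined by
\begin{equation}\label{images}
\Bp_0=\Bc_2,\quad q_0=1,\qquad
\Bp_{n+1}=R_2(-\Bp_n),\quad q_{n+1}=\frac{r\,q_n}{|\Bp_n-\Bc_1|}.
\end{equation}
Since $R_2(-\Bx)=-R_1(\Bx)$, we have $\Bp_{2k}=(R_2R_1)^k\Bc_2$ and
$\Bp_{2k+1}=R_2(R_1R_2)^k\Bc_1$. Finally, set
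\begin{equation}\label{CHe}
C_H^\ep=2\sum_{n=0}^\infty q_n\bigl(H(\Bp_n)-H(-\Bp_n)\bigr).
\end{equation}

\begin{thm}\label{main}
There are $\ep_0,C>0$, depending only on $r$, such that for $\ep<\ep_0$ the
solution of \eqref{problem} satisfies
\begin{equation}\label{formula}
\nabla u(\Bx)=\frac{C_H^\ep}{|\log\ep|\,\bigl(\ep+\rho(\Bx)^2/r\bigr)}
\bigl(\Bn+\eta(\Bx)\bigr)+\nabla g(\Bx),\qquad \Bx\in G,
\end{equation}
where
\begin{equation}\label{eta}
|\eta(\Bx)|\le C\Bigl(\frac1{|\log\ep|}+\frac{\rho(\Bx)}r\Bigr)
\end{equation}
and $g$ is a harmonic function in $\Omega$ for which
$\sup_\Omega|\nabla(g-H)|$ is bounded independently of $\ep$.
\end{thm}

Thus $\nabla g$ is bounded on bounded sets uniformly in $\ep$, and
$\eta=O(|\log\ep|^{-1})$ in the part of the gap where
$\rho\le r|\log\ep|^{-1}$. Theorem 1.1 of \cite{KLY2} is this statement in the
smaller part where $\rho\le r|\log\ep|^{-2}$.

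Two points should be kept in mind when comparing with the arXiv text of
\cite{KLY2}. The proof there is written for $r=1$, and the denominator is
printed as $\ep+r\rho^2$; the powers of $r$ in our formulas are the ones that
scaling gives. Also, our $q_n$ are those of the recursion used in Section~3 of
that paper. The product in its introduction has the index shifted by one.

We also recover Theorem 1.2 of \cite{KLY2}, which gives the limit of the factor
$C_H^\ep$.

\begin{thm}\label{main2}
As $\ep\to0$,
\begin{equation}\label{CH}
C_H^\ep=C_H+O(\sqrt\ep),\qquad
C_H=2\sum_{k=1}^\infty\frac1k
\Bigl(H\Bigl(\frac rk\Bn\Bigr)-H\Bigl(-\frac rk\Bn\Bigr)\Bigr).
\end{equation}
Consequently $\ep|\log\ep|\,\nabla u\to C_H\Bn$ uniformly on the shortest
segment joining the balls.
\end{thm}

The error in \eqref{CH} is $O(\sqrt\ep\,|\log\ep|)$ in \cite{KLY2}. Lim and Yu
\cite{LimYu} showed that it is in fact $O(\ep|\log\ep|)$.

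Like \cite{KLY2}, we work with the singular function
\begin{equation}\label{v}
v(\Bx)=\sum_{n=0}^\infty q_n
\Bigl(\frac1{|\Bx-\Bp_n|}-\frac1{|\Bx+\Bp_n|}\Bigr),
\end{equation}
which equals $-1$ on $\p D_1$ and $1$ on $\p D_2$, and we define $g$ by
\begin{equation}\label{split}
u=\frac{\lambda_2-\lambda_1}{2}\,v+g .
\end{equation}
This framework is not new. Singular functions were introduced by Yun \cite{Y}
to compute $\lambda_2-\lambda_1$, the series \eqref{v} is the classical method
of images \cite{Max} as applied by Lim and Yun \cite{LY}, and the splitting
\eqref{split} comes from \cite{KLY1}. We prove all the facts about them that we
use.

The difficulty is to find $\nabla v$ in the gap. This takes up nearly all of
Sections 3 and 4 of \cite{KLY2}, and it is the step where our proof differs. We
write $v=xW$. Every term of the series for $W$ is positive, and its logarithmic
gradient is at most $3$ divided by the distance to the charges. Such a bound
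survives summation, whatever the positive weights $q_n$ may be. A segment
crossing the narrow part of the gap is much shorter than its distance to the
charges, so $W$ is almost constant on it, and the constant is known because
$v=\pm1$ at the endpoints. The idea that the potential is almost linear across
a thin gap goes back at least to Keller \cite{Keller}, and it underlies
\cite{LLY,Li}. Our contribution is this way of proving it.

Section \ref{sec:v} recalls why $v$ has the stated boundary values, and Section
\ref{sec:pq} contains elementary estimates for the charges. The argument just
described is carried out in Section \ref{sec:gap}. Both theorems are deduced in
Section \ref{sec:proofs}.

\section{The singular function of two balls}\label{sec:v}

From now on $r=1$ and $\ep\le1/4$. This loses nothing. The function
$u(r\,\cdot)$ solves \eqref{problem} for unit balls at distance $\ep/r$ with
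background $H(r\,\cdot)$; the numbers $q_n$, $C_H^\ep$ and $C_H$ are unchanged;
and the factor $|\log\ep|/|\log(\ep/r)|=1+O(|\log\ep|^{-1})$ can be absorbed in
$\eta$.

Define $s>0$ by $\cosh s=1+\ep/2$, so that $s\le\sqrt\ep\le\sinh s$. With
$\Bp_n=p_n\Bn$, the recursion \eqref{images} reads
\[
p_0=\cosh s,\quad q_0=1,\qquad
p_{n+1}=\cosh s-\frac1{\cosh s+p_n},\quad
q_{n+1}=\frac{q_n}{\cosh s+p_n}.
\]
Since $\cosh s\pm\sinh s\coth ks=\sinh((k\pm1)s)/\sinh ks$, induction gives the
classical formulas
\begin{equation}\label{closed}
p_n=\sinh s\,\coth((n+1)s),\qquad q_n=\frac{\sinh s}{\sinh((n+1)s)} .
\end{equation}
In particular,
\begin{equation}\label{basic}
q_n>0,\qquad \sqrt\ep\le p_n\le1+\ep/2 .
\end{equation}
So the points $\Bp_n$ stay in a compact subset of $D_2$, while the $q_n$ decay
geometrically. Hence \eqref{v} may be differentiated term by term in a
neighborhood of $\overline\Omega$, and $v$ is harmonic there. It is odd in $x$,
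and $v=O(|\Bx|^{-2})$ at infinity.

For $\Bx\in\p D_2$ we have the Apollonius identity
$|\Bx-\By|=|\By-\Bc_2|\,|\Bx-R_2(\By)|$. Taking $\By=-\Bp_n$ gives
$q_n/|\Bx+\Bp_n|=q_{n+1}/|\Bx-\Bp_{n+1}|$, so on $\p D_2$ the series \eqref{v}
telescopes to $1/|\Bx-\Bc_2|=1$. By oddness,
\begin{equation}\label{bv}
v=1\quad\text{on }\p D_2,\qquad v=-1\quad\text{on }\p D_1 .
\end{equation}

\section{Estimates for the sequences $p_n$ and $q_n$}\label{sec:pq}

Only part (i) of the next lemma is needed for Theorem \ref{main}.

\begin{lem}\label{lem:pq}
The following estimates hold with absolute constants.
\begin{itemize}
\item[\rm(i)] $Q:=\sum_{n\ge0}q_n=\frac12|\log\ep|+O(1)$.
\item[\rm(ii)] $\sup_{n\ge0}|p_n-(n+1)^{-1}|\le C\sqrt\ep$ and
$\sum_{n\ge0}|p_nq_n-(n+1)^{-2}|\le C\sqrt\ep$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $(\sinh s)/s=1+O(\ep)$. The function $t\mapsto\sinh s/\sinh ts$ is
decreasing and equals $1$ at $t=1$. So $Q$ differs by at most $1$ from
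\[
\int_1^\infty\frac{\sinh s}{\sinh ts}\,dt
=\frac{\sinh s}{s}\log\coth\frac s2
=\frac{1+O(\ep)}{2}\,\log\frac{4+\ep}{\ep},
\]
which proves (i). For (ii), apply the inequalities
\[
\Bigl|\coth t-\frac1t\Bigr|\le1,\qquad
\Bigl|\frac{\cosh t}{\sinh^2t}-\frac1{t^2}\Bigr|\le\frac C{1+t^2}
\qquad(t>0)
\]
to \eqref{closed}, with $t=ks$ and $k=n+1$. They give
\[
\Bigl|p_n-\frac1k\Bigr|\le Cs,\qquad
\Bigl|p_nq_n-\frac1{k^2}\Bigr|\le\frac{Cs^2}{1+k^2s^2}+\frac{C\ep}{k^2}.
\]
It remains to note that $\sum_{k\ge1}s^2/(1+k^2s^2)\le\pi s/2$ and
$s\le\sqrt\ep$.
\end{proof}

\section{Behavior of the singular function in the gap}\label{sec:gap}

The following proposition is the key step. Its proof uses nothing about the
charges beyond \eqref{basic} and \eqref{bv}.

\begin{prop}\label{prop:gap}
In $G$ we have, with an absolute implied constant,
\begin{equation}\label{gradv}
\nabla v=\frac{2}{\ep+\rho^2}\bigl(\Bn+O(\sqrt\ep+\rho)\bigr).
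\end{equation}
\end{prop}

\begin{proof}
Put $A_n=|\Bx-\Bp_n|$ and $B_n=|\Bx+\Bp_n|$. Since $B_n^2-A_n^2=4xp_n$,
\[
v=xW,\qquad W=\sum_{n=0}^\infty W_n,\qquad
W_n=\frac{4p_nq_n}{A_nB_n(A_n+B_n)}>0 .
\]
The gradients of $A_n$ and $B_n$ are unit vectors, so
\begin{equation}\label{loggrad}
\frac{|\nabla W_n|}{W_n}\le\frac1{A_n}+\frac1{B_n}+\frac2{A_n+B_n}
\le\frac3{\min(A_n,B_n)} .
\end{equation}

Fix $(y,z)$ with $\rho\le1/3$. The points $(x,y,z)$ of $G$ form a segment
$I=\{|x|\le b\}$ joining the two spheres, where
\[
b=\frac\ep2+1-\sqrt{1-\rho^2}\le\frac\ep2+\rho^2\le\frac14 .
\]
By \eqref{basic}, the midpoint of $I$ is at distance
$\sqrt{p_n^2+\rho^2}\ge\sqrt b$ from $\pm\Bp_n$. Hence
$A_n,B_n\ge\sqrt b-b\ge\sqrt b/2$ on $I$. Multiplying \eqref{loggrad} by $W_n$
and summing over $n$, we get
\begin{equation}\label{harnack}
|\nabla W|\le\frac6{\sqrt b}\,W\qquad\text{on }I .
\end{equation}
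At both endpoints of $I$ we have $W=1/b$ by \eqref{bv}, and each point of $I$
is within distance $b$ of an endpoint. So \eqref{harnack} gives
$|\log(bW)|\le6\sqrt b$ and $|x\nabla W|\le6\sqrt b\,W$ on $I$. Therefore
\[
\nabla v=W\Bn+x\nabla W=\frac1b\bigl(\Bn+O(\sqrt b)\bigr)\qquad\text{on }I .
\]
This is \eqref{gradv}, because $2b=\ep+\rho^2+O(\rho^4)$ and
$\sqrt b\le\sqrt\ep+\rho$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{sec:proofs}

It remains to find the coefficient of $v$ in \eqref{split} and to bound
$\nabla g$. For the first we use the reciprocity argument of \cite{Y,KLY2}. For
the second we use the usual exterior sphere barrier; bounds of this kind appear
in \cite{BLY,KLY1}. Recall that $u$ is smooth up to the spheres, being constant
on them, and that a harmonic function which is $O(|\Bx|^{-2})$ at infinity has
gradient $O(|\Bx|^{-3})$.

\begin{lem}\label{lem:diff}
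We have $\lambda_2-\lambda_1=C_H^\ep/(2Q)$.
\end{lem}

\begin{proof}
On each sphere $v$ is constant and $u-H$ has zero flux. Green's identity in
$\Omega$ therefore gives
\begin{equation}\label{green}
\sum_{j=1}^2\int_{\p D_j}(\lambda_j-H)\,\p_\nu v\,d\sigma
=\sum_{j=1}^2\int_{\p D_j}v\,\p_\nu(u-H)\,d\sigma=0 .
\end{equation}
The function $F_j=\lambda_j-H$ is harmonic in $D_j$, so it also has zero flux
through $\p D_j$. Applying Green's representation formula in $D_j$ to each term
of \eqref{v}, we find
\[
\int_{\p D_j}F_j\,\p_\nu v\,d\sigma
=\int_{\p D_j}(F_j\,\p_\nu v-v\,\p_\nu F_j)\,d\sigma
=-4\pi(-1)^j\sum_{n=0}^\infty q_nF_j\bigl((-1)^j\Bp_n\bigr).
\]
Thus \eqref{green} says that
$\sum q_n(\lambda_2-H(\Bp_n))=\sum q_n(\lambda_1-H(-\Bp_n))$, which is the
claim.
\end{proof}

\begin{lem}\label{lem:g}
Let $B=\{|\Bx|<4\}$ and $M=\sup_B|H|$. The function $g$ defined by
\eqref{split} satisfies
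\[
|\nabla(g-H)|\le8M+\sup_B|\nabla H|\qquad\text{in }\overline\Omega .
\]
\end{lem}

\begin{proof}
By \eqref{bv}, $g$ takes the same value $\kappa=(\lambda_1+\lambda_2)/2$ on
both spheres. The function $w=g-H$ is harmonic in $\Omega$, equals $\kappa-H$
on $\p\Omega$, and is $O(|\Bx|^{-2})$ at infinity. If $\kappa>M$, the maximum
principle would give $w\ge(\kappa-M)/|\Bx-\Bc_1|$ in $\Omega$, contradicting
this decay. The case $\kappa<-M$ is excluded in the same way. So
$|\kappa|\le M$. It follows that $|w|\le2M$ in $\Omega$, and hence
$|g-\kappa|\le4M$ on $\p B$.

For $j=1,2$, the harmonic function $1-1/|\Bx-\Bc_j|$ is nonnegative on
$\p\Omega$ and at least $1/2$ on $\p B$. By the maximum principle,
\[
|g-\kappa|\le8M\Bigl(1-\frac1{|\Bx-\Bc_j|}\Bigr)
\qquad\text{in }\Omega\cap B .
\]
Both sides vanish on $\p D_j$, so $|\nabla g|=|\p_\nu g|\le8M$ there. This
proves the stated bound for $|\nabla w|$ on $\p\Omega$. It extends to $\Omega$
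because $|\nabla w|$ is subharmonic and tends to $0$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{split}, Lemma \ref{lem:diff} and Proposition \ref{prop:gap},
\[
\nabla u=\frac{C_H^\ep}{4Q}\nabla v+\nabla g
=\frac{C_H^\ep}{2Q\,(\ep+\rho^2)}\bigl(\Bn+O(\sqrt\ep+\rho)\bigr)+\nabla g
\qquad\text{in }G .
\]
Lemma \ref{lem:pq}(i) gives $|\log\ep|/(2Q)=1+O(|\log\ep|^{-1})$, and
$\sqrt\ep=O(|\log\ep|^{-1})$. This yields \eqref{formula} and \eqref{eta}. The
assertion about $g$ is Lemma \ref{lem:g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The function
\[
f(t)=\frac{H(t\Bn)-H(-t\Bn)}{t}=\int_{-1}^1\p_xH(\tau t\Bn)\,d\tau
\]
is bounded and Lipschitz on $[0,2]$. Writing $k=n+1$ and using Lemma
\ref{lem:pq}(ii), we obtain
\[
\frac{C_H^\ep-C_H}{2}
=\sum_{n=0}^\infty\Bigl(p_nq_n-\frac1{k^2}\Bigr)f(p_n)
+\sum_{n=0}^\infty\frac{f(p_n)-f(1/k)}{k^2}=O(\sqrt\ep).
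\]
For the last assertion, put $\rho=0$ in \eqref{formula} and multiply by
$\ep|\log\ep|$.
\end{proof}

\end{document}
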